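\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\title{On the Approximation Resistance of Random Linear Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of almost all halfspaces. Let $P$ accept $x\in\{-1,1\}^k$ when $\sum_i w_ix_i>\theta$, where the weights are independent standard Gaussians and $k$ is large. With high probability, $P$ is unique games hard to approximate if $\theta<-\sqrt{\pi/2}$ or $0<\theta<\frac{2\ln 2}{3}\sqrt{2/\pi}$, and it is approximable if $\theta$ is outside the closure of these two intervals. In particular, a uniformly random halfspace is approximation resistant with probability tending to $0.249\ldots$ (rounded). The resistant predicates with $\theta>0$ can be weakly approximated. This separates approximation resistance from strong approximation resistance and answers a question of Potechin.
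\end{abstract}

\section{Introduction}
Suppose that every constraint of a constraint satisfaction problem (CSP) applies the same predicate $P$ to a tuple of literals, and that some assignment satisfies nearly all of the constraints. If an efficient algorithm can always beat a random assignment by a constant, then $P$ is called approximable. Otherwise, $P$ is called approximation resistant. Deciding which predicates are of which kind is one of the basic problems about CSPs.

H{\aa}stad \cite{Has01} proved that 3-SAT and 3-XOR are resistant. Under Khot's unique games conjecture \cite{Khot02}, Austrin and Mossel \cite{AM09} proved resistance for every predicate that supports a balanced pairwise independent distribution, and Raghavendra \cite{Rag08} proved that a standard semidefinite program (SDP) is optimal for every CSP. A proof of the conjecture has recently been announced \cite{OAI26}, which turns such results into NP-hardness results. Khot, Tulsiani, and Worah \cite{KTW13,KTW14} showed that a two-sided notion, strong approximation resistance, is equivalent to the existence of a ``vanishing measure'' on a polytope associated with $P$. These characterizations are hard to apply to a given predicate.

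Linear threshold functions (LTFs) are the standard test case. Hast \cite{Hast05} and Cheraghchi, H{\aa}stad, Isaksson, and Svensson \cite{CHIS12} gave algorithms for LTFs close to majority. Austrin, Benabbas, and Magen \cite{ABM10} gave one for monarchy and conjectured that all balanced LTFs are approximable. Potechin \cite{Pot18} refuted this with a carefully engineered example. He also gave an algorithm for almost monarchy, which Huang and Potechin \cite{HP20} extended to presidential type predicates. All of these results concern special weights. For general predicates the typical behavior is understood, since almost all of them support a pairwise independent distribution \cite{AH11}. For LTFs, to our knowledge, it was not known what happens in the typical case. In this paper we find the answer.

\subsection{Our results}
Since variables may be negated, we can take the weights to be positive.
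\begin{definition}
A distribution $\rho$ on $(0,\infty)$ is admissible if $\E_{w\sim\rho}[e^{cw}]<\infty$ for some $c>0$ and $\rho$ has a bounded density which is continuous and positive on an interval $[0,\omega)$ and zero elsewhere. We allow $\omega=\infty$. We write $m_j=\E_{w\sim\rho}[w^j]$ and define
\[
\theta_-=-\frac{m_2}{m_1},\qquad \theta_+=\min_{\lambda\in\mathbb{R}}\frac{\E_{w\sim\rho}\,|w^3-\lambda w|}{3m_2}.
\]
\end{definition}
Note that $\theta_-<0<\theta_+$. Our main result is the following classification.
\begin{theorem}\label{main}
Fix an admissible $\rho$ and a real number $\theta$. Draw $w_1,\dots,w_k$ independently from $\rho$, and let $P$ accept $x\in\{-1,1\}^k$ if and only if $\sum_i w_ix_i>\theta$. With probability $1-o(1)$ as $k\to\infty$:
\begin{enumerate}
\item If $\theta<\theta_-$ then $P$ is unique games hard to approximate.
\item If $\theta_-<\theta<0$ then $P$ is approximable.
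\item If $0<\theta<\theta_+$ then $P$ is unique games hard to approximate.
\item If $\theta>\theta_+$ then $P$ is approximable.
\end{enumerate}
\end{theorem}
Thus, as the threshold increases, the predicate changes its status three times.
\begin{corollary}
Let $(w_0,\dots,w_k)$ be a uniformly random unit vector, and let $P$ accept $x$ when $w_0+\sum_{i=1}^kw_ix_i>0$. The probability that $P$ is unique games hard to approximate and the probability that it is approximable tend to at least $p$ and $1-p$ respectively, where for a standard Gaussian $g$,
\[
p=\Pr\Big[g<-\sqrt{\pi/2}\Big]+\Pr\Big[0<g<\tfrac{2\ln2}{3}\sqrt{2/\pi}\Big]\approx0.249.
\]
\end{corollary}
\begin{proof}
Take the $w_i$ to be independent standard Gaussians, and let $\rho$ be the law of $|g|$. Then $m_1=\sqrt{2/\pi}$ and $m_2=1$. If $\rho$ is reweighted by $w/m_1$, then $w^2$ is exponential with mean $2$, so its mean absolute deviation from its median is $2\ln2$. Hence $\theta_+=\frac{2\ln 2}{3}m_1$. Now apply Theorem \ref{main} with $\theta=-w_0$ and use dominated convergence.
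\end{proof}
\begin{remark}
Pairwise independence explains none of this hardness. If $x$ is a balanced pairwise independent distribution of solutions, then $w_i=\E[x_i(w\cdot x-\theta)]\le\E[w\cdot x-\theta]=-\theta$ for every $i$. For Gaussian weights this fails with high probability.
\end{remark}
Our second result shows that in one of the two ranges the hardness is one-sided.
\begin{theorem}\label{weak}
In the setting of Theorem \ref{main}, if $\theta>0$ then with probability $1-o(1)$ the predicate $P$ is weakly approximable, has no vanishing measure, and has no perfect integrality gap instance.
\end{theorem}
Potechin \cite[Section 8]{Pot18} asked whether a predicate that is unique games hard to approximate can be weakly approximable, and whether it can lack a perfect integrality gap instance. Taking $0<\theta<\theta_+$ answers both questions positively. It also shows that the vanishing measure criterion is not necessary for approximation resistance. The arXiv version \cite{KTW13} states that the one-sided and two-sided notions are equivalent, and our examples show that this statement is incorrect. They do not affect the characterization of the two-sided notion.

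\begin{remark}
Theorem \ref{main} says nothing about the three boundary values. In particular, we do not settle the exactly balanced case $\theta=0$. We show that it is a phase boundary: any small positive constant threshold gives resistance, and any small negative one gives approximability.
\end{remark}

Our hardness proofs do not make the Fourier terms of $P$ cancel. We cancel only the linear terms and let a negative quadratic term dominate the rest. The closest precedent we know for proving resistance without full cancellation is a small example of Austrin and H{\aa}stad \cite[Example 8.7]{AH13}. Rounding by the linear and quadratic Fourier terms is due to Hast \cite{Hast05}, and comparing the linear terms with the weights is the method of \cite{CHIS12}.

\subsection{Outline}
Section \ref{prelim} gives definitions, and Section \ref{criteria} gives the criterion for hardness that we use. Section \ref{weights} collects properties of random weights. We prove hardness for small positive thresholds in Section \ref{positive} and for negative thresholds in Section \ref{negative}. Section \ref{algorithms} gives the algorithms.

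\section{Preliminaries}\label{prelim}
A predicate is a function $P:\{-1,1\}^k\to\{0,1\}$. We identify it with its multilinear extension $P(y)=\sum_S\hat P(S)\prod_{i\in S}y_i$. For $y\in[-1,1]^k$, this is the probability that $P$ accepts independent bits with means $y$. We write $r_P=P(0)$.

A constraint applies $P$ to literals of $k$ distinct variables. An instance is a multiset of constraints, and the value of an assignment is the fraction of constraints it satisfies.
\begin{definition}
$P$ is approximable if for some $\epsilon>0$ a polynomial time algorithm distinguishes instances having an assignment of value at least $1-\epsilon$ from instances where every assignment has value at most $r_P+\epsilon$. It is unique games hard to approximate if, for every $\epsilon>0$, the unique games conjecture implies that this task is NP-hard.
\end{definition}
\begin{definition}
$P$ is weakly approximable if for some $\epsilon>0$ a polynomial time algorithm distinguishes instances having an assignment of value at least $1-\epsilon$ from instances where every assignment has value in $[r_P-\epsilon,r_P+\epsilon]$. Otherwise it is strongly approximation resistant.
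\end{definition}
The standard SDP chooses a positive semidefinite matrix $(b_{uv})$ with unit diagonal, indexed by the variables and an extra index $0$. For each constraint, it also chooses a local distribution on assignments to its variables, with first moments $b_{0v}$ and second moments $b_{uv}$. It maximizes the average probability that a local distribution satisfies its constraint. A perfect integrality gap instance \cite{Pot18} has SDP value $1$, while all assignments have value $r_P$.
\begin{theorem}[Raghavendra \cite{Rag08}]\label{rag}
If for every $\epsilon>0$ there is an instance with SDP value at least $1-\epsilon$ in which every assignment has value at most $r_P+\epsilon$, then $P$ is unique games hard to approximate.
\end{theorem}
From now on $k$ is large. Implied constants and constants called $c>0$ may depend on $\rho$ and $\theta$. The notation $\tO$ hides powers of $\log k$.

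\section{A Criterion for Approximation Resistance}\label{criteria}
We build integrality gap instances from the long code in the usual way. The SDP sees only two moments, so the distribution used to generate the constraints does not have to satisfy $P$.
\begin{lemma}\label{test}
Let $\Lambda$ be a finitely supported distribution on pairs $(\cD,\cT)$ of distributions on $\{-1,1\}^k$. Assume that $\cD$ is always supported on $P^{-1}(1)$ and that $\cT$ has the same first and second moments as $\cD$. Draw $(\cD,\cT)\sim\Lambda$, and let $u_1,\dots,u_k$ be the rows of a $k\times R$ matrix whose columns are independent samples from $\cT$. Suppose that for every $R$ and every odd function $F:\{-1,1\}^R\to[-1,1]$,
\[
\E\,P(F(u_1),\dots,F(u_k))\le r_P.
\]
Then $P$ is unique games hard to approximate.
\end{lemma}
\begin{proof}
Take literals $x_{u,j}$ for $u\in\{-1,1\}^R$ and $j\in[J]$, where $x_{-u,j}=-x_{u,j}$. A random constraint is $P(x_{u_1,j_1},\dots,x_{u_k,j_k})$, where $j_1,\dots,j_k$ are uniformly random and distinct. Given an assignment, put $F(u)=\E_j[x_{u,j}]$. If the $j_i$ were independent, the value of the assignment would be the expectation in the statement. Hence every assignment has value at most $r_P+k^2/J$.

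Fix $\gamma>0$. Give the index $0$ the vector $\sqrt{(1-\gamma)/R}\,\one+\sqrt\gamma\,e_0$ and give the variable $x_{u,j}$ the vector $\sqrt{(1-\gamma)/R}\,u+\sqrt\gamma\,e_{u,j}$. Here the vectors $e$ are orthonormal and orthogonal to $\mathbb{R}^R$. On a constraint, these vectors prescribe $1-\gamma$ times the moments of the empirical distribution $\mathcal{E}$ of the columns. So a mixture of $\mathcal{E}$ and the uniform distribution is always a valid local distribution.

As $R\to\infty$, with probability tending to $1$ the first two moments of $\mathcal{E}$ are within $\gamma/k^2$ of those of $\cT$. In this case
\[
1+\frac{1-\gamma}{\gamma}\sum_{1\le|S|\le2}\big(\E_{\mathcal{E}}[x_S]-\E_{\cT}[x_S]\big)x_S,\qquad\text{where }x_S=\prod_{i\in S}x_i,
\]
is the density of a distribution $\cD'$, and $(1-\gamma)\cD+\gamma\cD'$ is also a valid local distribution. Thus the SDP value is at least $1-2\gamma$ for large $R$. Approximate the distribution of constraints by a multiset and apply Theorem \ref{rag}.
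\end{proof}
We also need a classical pairwise independent distribution whose sum never falls much below its mean.
\begin{lemma}\label{count}
Let $0<q<1$ and suppose that $N_0=(N-1)q$ is an integer. There are $N$ pairwise independent events of probability $q$ such that the number of them that occur is always $N_0$ or $N$.
\end{lemma}
\begin{proof}
With probability $q/(N-N_0)$ let all the events occur. Otherwise let a uniformly random set of $N_0$ of them occur. The count $Z$ has mean $Nq$. Since $(Z-N_0)(Z-N)=0$, we get $\E[Z(Z-1)]=N(N-1)q^2$. The claim follows by symmetry.
\end{proof}

\section{Properties of Random Weights}\label{weights}
Throughout the paper we use the notation
\[
Q=\sum_iw_i^2,\quad \phi_0(\tau)=\prod_i\cos(w_i\tau),\quad T=k^{12},\quad\kappa=k^{-5},\quad\tau_1=\frac{\log^2k}{\sqrt k}.
\]
Fix a constant $0<\delta<\min(1,\omega/2)$, which the hardness proofs will take small. Split the indices with $w_i<\delta$, in increasing order, into \emph{groups} of size $h=\lceil k^{0.01}\rceil$, with fewer than $h$ left over.
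\begin{lemma}\label{typical}
With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item $\max_iw_i\le\log^2k$, and $\sum_iw_i^j=(m_j+o(1))k$ for $j\le4$. Moreover, the minimum of $\sum_i|w_i^3-\lambda w_i|$ is $(3\theta_++o(1))Q$ and is attained at some $\lambda=O(1)$.
\item For each of finitely many points of $(0,\omega)$ fixed in advance, $\Omega(k^{0.4}\log k)$ of the weights are within $k^{-0.6}\log k$ of that point.
\item There are $\Omega(k/h)$ groups, and every group $J$ satisfies
\begin{equation}\label{spread}
\sum_{i\in J}\sin^2(w_i\tau)\ge ch\min(\tau^2,1)\qquad\text{for }0\le\tau\le T.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts follow from the exponential tail, the law of large numbers (which holds uniformly for bounded $\lambda$), and the Chernoff bound.

For the third, condition on the set of indices with $w_i<\delta$. Their weights are then independent with a common density. For $\tau\le1$ we have $\sin^2(w_i\tau)\ge w_i^2\tau^2/2$, and $\sum_Jw_i^2=\Omega(h)$ except with probability $e^{-\Omega(h)}$. For $\tau\ge1$, the function $\E\sin^2(w_i\tau)$ is continuous, is positive, and tends to $1/2$, so it is bounded away from $0$. Apply Hoeffding's inequality and a union bound over the groups and a net of spacing $1/k$ in $[1,T]$.
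\end{proof}
We assume these properties from now on. In particular, for $\tau\le\tau_1$ we have $\phi_0(\tau)=(1+o(1))e^{-Q\tau^2/2}$. Letting $\tau\to0$ in \eqref{spread} shows that every group has total weight between $ch$ and $h$.

\subsection{Fourier estimates}
For $t>0$ define
\[
H_t(y)=\frac12+\frac1\pi\int_0^t\frac{\sin(\tau(y-\theta))}{\tau}\,d\tau.
\]
Below, $Z$ denotes an independent random variable with characteristic function $\max(0,1-|\tau|/T)$. Its density at $y$ is $(1-\cos Ty)/(\pi Ty^2)$.
\begin{lemma}\label{inversion}
Let $U$ be a nonempty union of groups and let $\log k/\sqrt{|U|}\le t\le1$. Let $x\in\{-1,1\}^k$ be random. Assume that its coordinates in $U$ are independent of each other and of the remaining coordinates, and have means in $[-\frac12,\frac12]$. Then $\E P(x)=\E H_t(w\cdot x)+O(k^{-5})$.
\end{lemma}
\begin{proof}
Let $\phi$ be the characteristic function of $w\cdot x$. We have $|\cos y+\ii f\sin y|^2=1-(1-f^2)\sin^2y$, so \eqref{spread} gives $|\phi(\tau)|\le e^{-\Omega(\log^2k)}$ on $[t,T]$. By Fourier inversion,
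\[
\Pr[w\cdot x+Z>\theta]=\frac12+\frac1\pi\int_0^T\Big(1-\frac\tau T\Big)\,\mathrm{Im}\big(e^{-\ii\tau\theta}\phi(\tau)\big)\frac{d\tau}\tau=\E H_t(w\cdot x)+O(1/T).
\]
The density of $w\cdot x+Z$ is at most $\frac1\pi\int_0^T|\phi|\le1$, and $\Pr[|Z|>k^{-6}]=O(k^{-6})$. Therefore removing $Z$ changes the probability by $O(k^{-6})$.
\end{proof}
\begin{lemma}\label{fourier}
Let $\theta\ne0$. Then $r_P=\frac12-\frac{\theta+o(1)}{\sqrt{2\pi Q}}$, and uniformly in $i\ne j$,
\begin{align*}
\hat P(i)&=A_1(w_i+e_i), & e_i&=(1+o(1))\frac{w_i^3}{3Q}+\tO(k^{-2}),\\
\hat P(i,j)&=A_2w_iw_j+A_4(w_i^3w_j+w_iw_j^3)+\tO(k^{-7/2}).
\end{align*}
Here $A_1=\frac{1+o(1)}{\sqrt{2\pi Q}}$, $A_2=\frac{\theta+o(1)}{\sqrt{2\pi}\,Q^{3/2}}$, and $A_4=O(k^{-5/2})$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{inversion} with $t=\tau_1$, after fixing the relevant coordinates. Up to errors of $O(k^{-5})$, the quantities $r_P-\frac12$, $\hat P(i)$, and $\hat P(i,j)$ equal $\frac1\pi\int_0^{\tau_1}\phi_0(\tau)\psi(\tau)\frac{d\tau}{\tau}$, where $\psi(\tau)$ is respectively
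\[
-\sin(\theta\tau),\qquad\cos(\theta\tau)\tan(w_i\tau),\qquad\sin(\theta\tau)\tan(w_i\tau)\tan(w_j\tau).
\]
Now use $\tan y=y+y^3/3+O(y^5)$ and
\[
\frac1\pi\int_0^{\tau_1}\phi_0\,d\tau=\frac{1+o(1)}{\sqrt{2\pi Q}},\qquad\frac1\pi\int_0^{\tau_1}\tau^2\phi_0\,d\tau=\frac{1+o(1)}{\sqrt{2\pi}\,Q^{3/2}}.\qedhere
\]
\end{proof}

\subsection{Distributions on thin slabs}
Signed sums of random numbers are very dense, as in the work of Lueker \cite{Lue98}. We use this to keep a linear form almost constant while prescribing the means of its variables exactly.
\begin{lemma}\label{dense}
For every group $J$ and every $t\in[-1,1]$, some signed sum $\sum_{i\in J}\pm w_i$ is within $\kappa$ of $t$.
\end{lemma}
\begin{proof}
Add $Z$ to a uniformly random signed sum. The density of the result at $t$ is
\[
\frac1\pi\int_0^T\Big(1-\frac\tau T\Big)\cos(t\tau)\prod_{i\in J}\cos(w_i\tau)\,d\tau.
\]
The integrand is nonnegative on $[0,1]$, is $\Omega(1)$ on $[0,h^{-1/2}]$, and has absolute value $e^{-\Omega(h)}$ on $[1,T]$. So the density is $\Omega(h^{-1/2})$. If no signed sum were within $\kappa$ of $t$, it would be at most $2/(\pi T\kappa^2)=O(k^{-2})$.
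\end{proof}
\begin{lemma}\label{slab}
Fix $\epsilon>0$. Let $v\in(0,\log^2k]^I$ be a list of weights that includes the weights of at least $\log^2k$ groups. For every $\bar x\in[-1+\epsilon,1-\epsilon]^I$ there is a distribution on $\{-1,1\}^I$ with mean $\bar x$ that is supported on $\{x:|v\cdot x-v\cdot\bar x|\le3\kappa\}$.
\end{lemma}
\begin{proof}
By the separating hyperplane theorem, it suffices to find, for each vector $a$, a point $x$ of this set with $a\cdot x\le a\cdot\bar x$. Write $a=a'+\lambda v$, with $\lambda$ chosen to minimize $\|a'\|_1$. Let $t=v\cdot\bar x-2\kappa$ if $\lambda\ge0$, and let $t=v\cdot\bar x+2\kappa$ otherwise. It is enough to find $x$ with $|v\cdot x-t|\le\kappa$ and $a'\cdot x\le a'\cdot\bar x$.

By the optimality of $\lambda$, there is $z\in[-1,1]^I$ with $v\cdot z=0$ and $a'\cdot z=-\|a'\|_1$. Put $y=\bar x+\epsilon z/2$. Form $\lfloor\log k\rfloor$ disjoint sets, each a union of $\lfloor\log k\rfloor$ groups. One of them, say $V$, carries at most a $1/\lfloor\log k\rfloor$ fraction of $\|a'\|_1$.

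On the coordinates outside $V$, minimize the inner product with $a'$ over the solid cube, keeping the inner product with $v$ the same as for $y$. An optimal vertex has at most one fractional coordinate. Round that coordinate in the direction that does not increase the inner product with $a'$. This defines $x$ outside $V$.

It remains to choose signs in $V$ whose sum is within $\kappa$ of a target of absolute value at most $(1-\epsilon/2)\sum_Vv_i+O(\log^2k)$. Set aside one group $J\subset V$. For large $k$ the target is at most $\sum_{V\setminus J}v_i$ in absolute value. Flipping the signs in $V\setminus J$ one at a time brings us within $\delta$ of it, and Lemma \ref{dense} then brings us within $\kappa$. Finally,
\[
a'\cdot x\le a'\cdot y+\frac{2\|a'\|_1}{\lfloor\log k\rfloor}=a'\cdot\bar x-\Big(\frac\epsilon2-\frac{2}{\lfloor\log k\rfloor}\Big)\|a'\|_1\le a'\cdot\bar x.\qedhere
\]
\end{proof}

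\section{Approximation Resistance for Small Positive Thresholds}\label{positive}
In this section we prove part 3 of Theorem \ref{main}.

\subsection{Overview of the construction}
If $w\cdot x$ has a small mean $\mu$, variance $\sigma^2$, and third cumulant $\gamma$, then $P$ accepts with probability about
\[
\frac12+\frac{1}{\sqrt{2\pi}\,\sigma}\Big(\mu-\frac{\gamma}{6\sigma^2}-\theta\Big).
\]
The SDP solution must have mean larger than $\theta$. We arrange that, for every assignment, the skewness cancels the mean on average. Only the term $-\theta/\sigma$ remains. A nontrivial assignment decreases $\sigma$, so it does worse than a random assignment. The construction has three parts.
\begin{enumerate}
\item Almost all coordinates are deterministic in the SDP solution. Their signs are chosen so that the skewness created by noise on them cancels the mean. This is possible exactly up to $\theta_+$.
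\item An assignment could leave these coordinates without noise. To prevent it from gaining in this way, we add a small class of biased coordinates and a small class of unbiased coordinates.
\item An assignment could also change the bias of the biased class. We let the classes fluctuate from constraint to constraint, so that the cancellation becomes a polynomial identity.
\end{enumerate}

\subsection{Core of the construction}
Fix $\ell$ with $\theta<\ell<\theta_+$. Taking $\lambda=0$ in the definition of $\theta_+$ gives $3\theta_+\le m_3/m_2<\omega$, so we may fix $d\in(3\ell,\omega)$. Choose a large integer $r$, put $\beta=1-2/r$, and choose $\delta$ small, so that
\begin{equation}\label{constants}
\beta(d-\delta)>3\ell,\qquad 2d/r+4\delta<\ell-\theta,\qquad\delta<\theta/100.
\end{equation}
Let $n=k^{0.4}$ and define
\[
\bar Q_1=d(d+\delta)n,\qquad M=\frac{d(d^2-\delta^2)n}{3},\qquad G=\beta M-\ell\bar Q_1,\qquad\bar Q_*=\frac{(1-\beta^2)G}{\ell}.
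\]
By \eqref{constants}, all four numbers are positive and of order $n$. Put
\[
\bar Q_0=Q-\bar Q_1-\bar Q_*,\qquad K=-\frac{3G}{\beta},\qquad c_0=2M-3\beta G,\qquad c_1=-2M-\frac G\beta.
\]
These values are chosen to satisfy the following identity, in which $\lambda=f_1-\beta f_0$:
\begin{equation}\label{core}
\ell(\bar Q_1+\bar Q_*)f_0^3-Mf_0^2f_1-\ell\bar Q_1f_0f_1^2+Mf_1^3+\frac\lambda2(c_0f_0^2+c_1f_1^2)-\frac{K\lambda^3}6=0.
\end{equation}
Indeed, the first four terms add up to $\lambda\big((\beta G-M)f_0^2+Gf_0f_1+Mf_1^2\big)$, and the last two add up to its negative.

Let $\xi$ equal $2(K/2)^{1/3}$ with probability $1/3$ and $-(K/2)^{1/3}$ with probability $2/3$. Then $\E\xi=0$, $\E\xi^3=K$, and $|\xi|=\Theta(n^{1/3})$.

\begin{definition}
A configuration is a partition $[k]=C_0\cup C_1\cup C_*$ together with signs $s_i$ for $i\in C_0\cup C_1$. For $j\in\{0,1\}$ we write
\[
X_j=\sum_{i\in C_j}s_iw_i,\qquad Q_j=\sum_{i\in C_j}w_i^2,\qquad p_j=\sum_{i\in C_j}s_iw_i^3.
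\]
For $f=(f_0,f_1)$, let $y(f)$ be the vector equal to $s_if_j$ on $C_j$ and to $0$ on $C_*$.
\end{definition}
\begin{lemma}\label{config}
There is a random configuration, coupled with $\xi$, with the following properties.
\begin{enumerate}
\item $|C_1|+|C_*|=O(n)$. The weights in $C_1$ are bounded, and $C_*$ consists of $\Omega(n)$ weights equal to $\delta+o(1)$.
\item We always have $X_1=\xi+O(1)$, $X_0=\ell-\beta X_1+O(\kappa)$, and $p_1=-3M+O(n^{2/3})$. For $j\in\{0,1\}$, we always have $Q_j=\bar Q_j+c_j\xi/\E[\xi^2]+O(1)$.
\item $\E X_1=O(n/k)$, and conditioned on the partition, $\E p_0=-(3\ell+o(1))Q$.
\item $\E\sum_{i\in C_j}s_i\hat P(i)=0$ exactly, for $j\in\{0,1\}$.
\item For each configuration there is a pairwise independent distribution on $P^{-1}(1)$ with mean $y(1,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We form $C_1$ from $N^-$ weights near $d$, with sign $-1$, and $N^+$ weights near $\delta$, with sign $+1$. We form $C_*$ from $N^*$ further weights near $\delta$. All three counts will be $O(n)$. By Lemma \ref{typical}, we can choose these weights so that their distances from $d$ or $\delta$ add up to $\tO(n^2/k)=o(1)$. Up to errors of $o(1)$,
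\[
X_1=\delta N^+-dN^-,\quad Q_1=\delta^2N^++d^2N^-,\quad p_1=\delta^3N^+-d^3N^-,\quad Q_0=Q-Q_1-\delta^2N^*.
\]
The real values $N^-=n$, $N^+=dn/\delta$, $N^*=\bar Q_*/\delta^2$ give $X_1=0$, $Q_j=\bar Q_j$, and $p_1=-3M$. The affine map from the counts to $(X_1,Q_0,Q_1)$ is invertible. So for each value of $\xi$ we can change the counts by $O(n^{2/3})$ to meet the conditions on $X_1,Q_0,Q_1,p_1$ in part 2, with all counts congruent to $1$ modulo $2r$.

We do this twice, once with $X_1\ge\xi+1$ and once with $X_1\le\xi-1$. By Lemma \ref{fourier},
\[
\sum_{i\in C_1}s_i\hat P(i)=A_1\big(X_1+O(n/k)\big).
\]
The expectation over $\xi$ is therefore positive in the first version and negative in the second. A suitable mixture of the two versions gives part 4 for $j=1$, and hence $\E X_1=O(n/k)$.

We now choose the signs on $C_0$, for each of the four partitions. Let $z\in[-1,1]^{C_0}$ minimize $\sum_iz_iw_i^3$ subject to $\sum_iz_iw_i=0$. By linear programming duality and Lemma \ref{typical}, the minimum is $-(3\theta_++o(1))Q$. Fix $t_0\in(\ell/\theta_+,1)$. For $t\in[0,t_0]$, apply Lemma \ref{slab} to the mean vector
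\[
tz+\frac{\ell-\beta X_1}{\sum_{i\in C_0}w_i}\,\one.
\]
This gives random signs with $X_0=\ell-\beta X_1+O(\kappa)$. The quantity $\E\sum_{C_0}s_i(w_i+e_i)$ is an affine function of $t$ and equals $\ell-t\theta_++o(1)$. So it vanishes at some $t=\ell/\theta_++o(1)$. This value of $t$ completes parts 2, 3, and 4.

For part 5, set $x_i=s_i$ on $C_0$. On the three remaining sets, independently, apply Lemma \ref{count} to the events $x_i=1$, with $q=1/r$, $1-1/r$, and $1/2$ respectively. The result is pairwise independent and has mean $y(1,\beta)$. In each set, the number of coordinates equal to $1$ is at least its mean minus $q$. Thus, by \eqref{constants},
\[
w\cdot x\ge X_0+\beta X_1-2d/r-4\delta-o(1)>\theta.\qedhere
\]
\end{proof}

\subsection{Bounding the value of an assignment}
Define $\Phi(f)=\E P(y(f))-\frac12$, where the expectation is over the configuration. Then $\Phi(0)=r_P-\frac12$, and part 4 of Lemma \ref{config} says that $\nabla\Phi(0)=0$.

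\begin{lemma}\label{large}
If $\frac12\le|f_0|\le1$ and $|f_1|\le1$ then $\Phi(f)\le\Phi(0)$.
\end{lemma}
\begin{proof}
Fix a configuration and let $x$ have independent coordinates with means $y(f)$. With $\lambda=f_1-\beta f_0$, the mean, variance, and third cumulant of $w\cdot x$ are
\[
\mu=\ell f_0+\lambda X_1+O(\kappa),\qquad\sigma^2=Q-Q_0f_0^2-Q_1f_1^2,\qquad\gamma=-2\sum_{j}p_jf_j(1-f_j^2).
\]
Put $\bar\sigma^2=Q-\bar Q_0f_0^2-\bar Q_1f_1^2$. Then $\bar\sigma^2\ge\bar Q_*+\bar Q_0(1-f_0^2)$ and $\sigma^2=\bar\sigma^2+O(n^{2/3})$. Also $\gamma=\tO(\sigma^2)$.

We use the Edgeworth expansion. Let $\phi$ be the characteristic function of $w\cdot x-\mu$. The centered summands are bounded by $2\log^2k$. So for $\tau\le1/(20\log^2k)$, Taylor expansion of $\log\phi$ gives
\[
\Big|\phi(\tau)-e^{-\sigma^2\tau^2/2}\Big(1-\frac{\ii\gamma\tau^3}6\Big)\Big|\le\tO(\sigma^2\tau^4+\sigma^4\tau^6)\,e^{-\sigma^2\tau^2/4}.
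\]
For the remaining $\tau\le1/\delta$, the coordinates in $C_*$ give $|\phi(\tau)|\le e^{-\Omega(n\tau^2)}$, which is smaller than any power of $1/k$.

Esseen's smoothing inequality \cite[Section XVI.3]{Fel71} bounds the distance between a distribution function and a smooth approximation $V$ by $\frac1\pi\int_{-T'}^{T'}|\phi-\hat V|\frac{d\tau}{|\tau|}+\frac{24\sup|V'|}{\pi T'}$. Here $\hat V$ is the Fourier--Stieltjes transform of $V$. Apply it with $T'=1/\delta$. Put $z=(\mu-\theta)/\sigma$, and note that $z=O(n^{1/3}/\sigma)$ and $\sigma^2=\Omega(n)$. Expanding in $z$ gives
\[
\sqrt{2\pi}\,\Big(P(y(f))-\frac12\Big)\le z-\frac{z^3}6-\frac{\gamma}{6\sigma^3}+\frac{8\delta+o(1)}{\bar\sigma}.
\]
Now average over the configuration. We have $1/\sigma=1/\bar\sigma+(\bar\sigma^2-\sigma^2)/(2\bar\sigma^3)+O(n^{4/3}/\bar\sigma^5)$. By Lemma \ref{config}, up to errors of $o(1/\bar\sigma)$,
\begin{gather*}
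\E z=\frac{\ell f_0-\theta}{\bar\sigma}+\frac{\lambda(c_0f_0^2+c_1f_1^2)}{2\bar\sigma^3},\qquad\E z^3=\frac{K\lambda^3}{\bar\sigma^3},\\
\E\frac{\gamma}{6\sigma^3}=\frac{\ell Qf_0(1-f_0^2)+Mf_1(1-f_1^2)}{\bar\sigma^3}.
\end{gather*}
Put the terms not involving $\theta$ or $\delta$ over the common denominator $\bar\sigma^3$. The numerator is the left side of \eqref{core} minus $Mf_1(1-f_0^2)$, so it is $O(n/k)\cdot\bar\sigma^2$. Therefore
\[
\Phi(f)\le-\frac{\theta-8\delta-o(1)}{\sqrt{2\pi}\,\bar\sigma}.
\]
Since $\bar\sigma^2\le(3/4+o(1))Q$ and $\delta<\theta/100$, this is less than $\Phi(0)=-(\theta+o(1))/\sqrt{2\pi Q}$.
\end{proof}

Near $f=0$ an additive error term is not good enough. We need errors that are small relative to $f_0^2$ and $f_1^2$, and we obtain them from Cauchy's estimates.
\begin{lemma}\label{small}
If $|f_0|\le\frac12$ and $|f_1|\le1$ then $\Phi(f)\le\Phi(0)$.
\end{lemma}
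\begin{proof}
Let $\Psi(f)$ be defined like $\Phi(f)$, with $H_{\tau_1}(w\cdot x)$ in place of $P(x)$. Each second partial derivative of $\Phi-\Psi$ is a sum of $O(k^2)$ expectations in which two coordinates are fixed. Lemma \ref{inversion} applies to each of them, using groups inside $C_0$. So these derivatives are $O(k^{-3})$ on our range.

The function $\Psi$ is a polynomial, and we estimate it for complex $f$ with $|f_0|\le0.6$ and $|f_1|\le2$. Let $\Pi_j(\tau)=\prod_{i\in C_j}(1+\ii f_js_i\tan(w_i\tau))$. Write $\E[\phi_0\Pi_0\Pi_1]=\phi_{\rm ev}+\ii\phi_{\rm od}$, where $\phi_{\rm ev}$ is even in $\tau$ and $\phi_{\rm od}$ is odd. Then
\begin{equation}\label{psi}
\Psi(f)=\frac1\pi\int_0^{\tau_1}\big(\cos(\theta\tau)\phi_{\rm od}(\tau)-\sin(\theta\tau)\phi_{\rm ev}(\tau)\big)\frac{d\tau}\tau.
\end{equation}
For $|\tau|\le\tau_1$,
\[
\log\Pi_j=\ii\tau f_jX_j+\frac{\tau^2f_j^2Q_j}2+\frac{\ii\tau^3f_j(1-f_j^2)p_j}3+O(|C_j|\tau^4).
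\]
Let $g(\tau)=\exp(-(Q-\bar Q_0f_0^2)\tau^2/2)$, so that $|g|\le e^{-Q\tau^2/4}$. Exponentiating gives two estimates.
\begin{enumerate}
\item[(i)] The even part of $\phi_0\Pi_0/g$ is $1+\tO(n^{2/3}/k)$. Its odd part is
\[
\ii\tau\Big(f_0X_0+\frac{\tau^2f_0(1-f_0^2)p_0}3+\tO(k^{-1/2})\Big),
\]
which is $\tau\cdot\tO(n^{1/3})$.
\item[(ii)] Up to an error of $O(n^2\tau^4)$, $\Pi_1$ equals
\[
1+\ii\tau f_1X_1+\frac{\tau^2f_1^2(Q_1-X_1^2)}2+\ii\tau^3\Big(\frac{f_1p_1}3+f_1^3\Big(\frac{X_1Q_1}2-\frac{p_1}3-\frac{X_1^3}6\Big)\Big).
\]
\end{enumerate}

First take $f_1=0$. Substitute (i) into \eqref{psi}, and use $\E X_0=\ell+o(1)$ and $\E p_0=-(3\ell+o(1))Q$. The two terms involving $\ell$ cancel, leaving
\begin{equation}\label{a}
\Psi(f_0,0)=-\frac{\theta}{\sqrt{2\pi Q(1-f_0^2)}}+o(k^{-1/2}).
\end{equation}

Next take $f_0=0$. In (ii), the coefficient of $\ii\tau^3f_1^3$ has expectation $c_1/2+M-K/6+o(n)=o(n)$. The error term contributes $O(n^2/k^2)=o(nk^{-3/2})$ to \eqref{psi}. Hence, for some numbers $a_0,a_1$,
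\begin{equation}\label{b}
\Psi(0,f_1)=a_0+a_1f_1-\frac{\theta\bar Q_1f_1^2}{2\sqrt{2\pi}\,Q^{3/2}}+o(nk^{-3/2}).
\end{equation}

Finally, by (i) and (ii), the even part of $\phi_0\Pi_0(\Pi_1-1)/g$ is $\tO(n/k)$ and its odd part is $\ii\tau(f_1X_1+\tO(n^{4/3}/k))$. Since $\E X_1=O(n/k)$,
\begin{equation}\label{c}
\Psi(f_0,f_1)-\Psi(f_0,0)=\tO(n^{4/3}k^{-3/2}).
\end{equation}

These three estimates are uniform over the complex domain. Apply Cauchy's estimates to the error terms in \eqref{a} and \eqref{b}. Apply them also to $\Psi(f_0,f_1)-\Psi(f_0,0)-\Psi(0,f_1)+\Psi(0,0)$, which vanishes on both axes and is bounded using \eqref{c}. For real $f$ in our range, we obtain
\[
\Psi(f)-\Psi(0)-\nabla\Psi(0)\cdot f\le-c\Big(\frac{f_0^2}{k^{1/2}}+\frac{nf_1^2}{k^{3/2}}\Big)+\tO\Big(\frac{n^{4/3}}{k^{3/2}}\Big)|f_0f_1|.
\]
We have $n^{4/3}k^{-3/2}\le k^{-0.9}$ and $\sqrt n/k=k^{-0.8}$. So by the AM--GM inequality, half of the negative term absorbs the last term. The other half absorbs the error $O(k^{-3})(f_0^2+f_1^2)$ from replacing $\Psi$ by $\Phi$. Since $\nabla\Phi(0)=0$, the lemma follows.
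\end{proof}

\subsection{Putting everything together}
Apply Lemma \ref{test} with one pair for each configuration. Take $\cD$ from part 5 of Lemma \ref{config}, and let $\cT$ be the product distribution with mean $y(1,\beta)$. The rows $u_i$ are then independent.

Given an odd function $F$, let $f_0=F(\one)$, and let $f_1$ be the expectation of $F$ on independent bits of mean $\beta$. Since $F$ is odd, $\E F(u_i)=y(f)_i$ for every $i$. By multilinearity, the expectation in Lemma \ref{test} equals $\frac12+\Phi(f)$. By Lemmas \ref{large} and \ref{small}, this is at most $r_P$. This proves part 3 of Theorem \ref{main}.

\section{Approximation Resistance for Negative Thresholds}\label{negative}
In this section we prove part 1 of Theorem \ref{main}.

\subsection{Overview of the construction}
When $\theta<0$, an assignment loses if it leaves $w\cdot x$ symmetric and increases its variance. A distribution of solutions with mean zero can have variance close to $|\theta|\sum_iw_i$, and this exceeds $Q$ precisely when $\theta<\theta_-$. We achieve nearly this variance using many tiny correlations inside small blocks. Tiny correlations are felt only by the linear part of $F$. To handle the rest of $F$, we also make a few pairs of coordinates equal.

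\subsection{The blocks}
Fix $a$ with $m_2/m_1<a<|\theta|$. Choose $\epsilon>0$ and $\delta<a$ small enough that
\begin{equation}\label{slack}
(1-\epsilon)am_1>m_2+3\delta^2.
\end{equation}
Let $U$ be the union of the first $\lceil k^{0.9}/h\rceil$ groups. Put $N=|U|$ and $g=k/N$, so that $g=(1+o(1))k^{0.1}$.

We split $[k]$ into $N$ blocks. Each block gets one index of $U$, which we call special. The other groups are distributed among the blocks as evenly as possible, and so are the remaining indices. We do this looking only at which weights are below $\delta$. Conditioned on that information the weights are independent, and all their moments are finite. So by a moment bound and a union bound, with probability $1-o(1)$ every block satisfies
\[
\sum w_i=(m_1+o(1))g,\qquad\sum w_i^2=(m_2+o(1))g,
\]
and contains at least $2\eta g$ weights in $[\delta,2\delta]$, where $\eta=\rho([\delta,2\delta])/3$.

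In each block, form $\lfloor\eta g\rfloor$ disjoint pairs from these weights. The two coordinates of a pair will always be equal, so we merge them into one coordinate whose weight is their sum. Let $w_*$ be the special weight of a block and let $v$ be the list of its other weights after merging. Then $\|v\|_1=(m_1+o(1))g$ and $\|v\|_2^2\le(m_2+3\delta^2+o(1))g$.

Choose $L=(1-\epsilon+o(1))m_1g$ so that $q=a/(L+a)$ makes $(N-1)q$ an integer. This is possible because $Nq\to\infty$.
\begin{lemma}\label{block}
For each block there is a distribution on its special coordinate $x_*$ and its other coordinates $x$ with the following properties.
\begin{enumerate}
\item The sum $Y=w_*x_*+v\cdot x$ is within $k^{-4}$ of $L$ with probability $q$. Otherwise it is within $k^{-4}$ of $-a$.
\item $x_*$ is uniform and $\E[x\mid x_*]=0$.
\item The correlations $b_{IJ}=\E[x_Ix_J]$ satisfy $\sum_{I<J}v_Iv_Jb_{IJ}\ge0$ and $\sum_{I<J}|b_{IJ}|^3=\tO(k^{0.07})$.
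\end{enumerate}
\end{lemma}
\begin{proof}
Choose $x_*$ uniformly. Declare the block to be high with probability $(a+w_*x_*)/(L+a)$, and low otherwise. Define
\[
\bar x=\frac{L-w_*x_*}{\|v\|_1}\,\one\quad\text{if it is high},\qquad\bar x=-\frac{a+w_*x_*}{\|v\|_1}\,\one\quad\text{if it is low}.
\]
Then $\E[\bar x\mid x_*]=0$, and the entries of $\bar x$ are at most $1-\epsilon/2$ in absolute value.

Split the coordinates of $x$ into $D=\lceil k^{0.05}\rceil$ parts. Each part has $\lceil\log^2k\rceil$ groups reserved for it. Every other coordinate goes to a uniformly random part, independently. On the parts, independently, draw $x$ from Lemma \ref{slab} with mean $\bar x$. This gives the first two properties.

The block is high with probability $q=O(1/g)$, and the entries of $\bar x$ are $O(1/g)$ when it is low. Therefore $|b_{IJ}|$ is at most the probability that $I$ and $J$ are in the same part, plus $O(1/g)$. This probability is at most $1/D$, except for the $\tO(Dh^2)$ pairs reserved for the same part. Thus $\sum|b_{IJ}|^3=O(g^2/D^3)+\tO(Dh^2)=\tO(k^{0.07})$.

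Finally, $\E Y^2=qL^2+(1-q)a^2+o(1)=aL+o(1)$. By \eqref{slack},
\[
2\sum_{I<J}v_Iv_Jb_{IJ}=\E Y^2-w_*^2-\|v\|_2^2>0.\qedhere
\]
\end{proof}

\subsection{Putting everything together}
To define $\cD$, choose the set of high blocks using Lemma \ref{count}. Then sample the blocks independently from Lemma \ref{block}, each conditioned on being high or low. The blocks are pairwise independent, and each has the distribution of Lemma \ref{block}. At least $(N-1)q$ blocks are high, so
\[
w\cdot x\ge(L+a)(N-1)q-Na-Nk^{-4}=-a-o(1)>\theta.
\]

To define $\cT$, sample the blocks independently from Lemma \ref{block}. Multiply each block by an independent random sign, and replace the special coordinates by independent uniform bits. Both $\cD$ and $\cT$ have mean zero, and they have the same second moments.

Let $F$ be odd. Put $y_i=F(u_i)$ and $\|F\|^2=\E F(u)^2$ for uniform $u$. Each $u_i$ is uniform, so $\E y_i=0$, and $\E|\prod_{i\in S}y_i|\le\|F\|^2$ whenever $|S|\ge2$. By multilinearity we may replace $y_i$ by $0$ for $i\in U$.

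Consider the nonspecial coordinates of one block. If $i,j$ form a merged pair then $\E y_iy_j=\|F\|^2$. If they lie in different merged coordinates $I,J$, then
\[
\E y_iy_j=\sum_{|S|\text{ odd}}\hat F(S)^2b_{IJ}^{|S|}\ge b_{IJ}\sum_{|S|=1}\hat F(S)^2-|b_{IJ}|^3\|F\|^2.
\]
By part 3 of Lemma \ref{block},
\[
\Delta:=\sum_{i<j}w_iw_j\,\E y_iy_j\ge\big(\delta^2\lfloor\eta g\rfloor-\tO(k^{0.07})\big)\|F\|^2\ge cg\|F\|^2.
\]
Let $t=k^{-0.44}$. Products of an odd number of the $y_i$ have mean zero, by the symmetry of $\cT$. So for $\tau\le t$, the quantity
\[
R(\tau):=\E\prod_i\big(1+\ii y_i\tan(w_i\tau)\big)=1-\Delta\tau^2+\tO(g^4\tau^4)\|F\|^2
\]
is real and satisfies $0<R(\tau)\le1-\tau^2\|F\|^2$.

Now let $x$ have independent coordinates with means $y$, given the rows $u_i$. The characteristic function of $w\cdot x$ is $\phi_0$ times the product of $R$ over the blocks. Since $\phi_0>0$ and $\sin(|\theta|\tau)\ge|\theta|\tau/2$ on $[0,t]$,
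\[
\E H_t(w\cdot x)-\E_{x'\text{ uniform}}H_t(w\cdot x')\le-\frac{|\theta|\,\|F\|^2}{2\pi}\int_0^t\tau^2\phi_0(\tau)\,d\tau\le-ck^{-3/2}\|F\|^2.
\]

It remains to replace $H_t$ by $P$. Let $B$ be the average of $P(x)-H_t(w\cdot x)$ over the coordinates in $U$, viewed as a multilinear function of the other coordinates. By Lemma \ref{inversion}, $B$ is $O(k^{-5})$ on the cube, and hence so are its second partial derivatives. Since $\E y=0$, Taylor's theorem gives $\E B(y)-B(0)=O(k^{-3})\|F\|^2$. Therefore $\E P(y)\le r_P$, and Lemma \ref{test} proves part 1 of Theorem \ref{main}.

\section{Approximation Algorithms}\label{algorithms}
The following proposition gives parts 2 and 4 of Theorem \ref{main}, because the algorithm can simply solve the SDP and check whether its value is close to $1$. In the same way, it gives the weak approximability in Theorem \ref{weak} and rules out perfect integrality gap instances.
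\begin{proposition}\label{round}
There is $\gamma>0$, depending only on $P$, such that the following hold for every instance with an SDP solution of value at least $1-k^{-10}$.
\begin{enumerate}
\item If $\theta_-<\theta<0$ or $\theta>\theta_+$, then some assignment has value at least $r_P+\gamma$.
\item If $\theta>0$, then some assignment has value differing from $r_P$ by at least $\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a random constraint, and let $x$ be the vector of its literals, drawn from its local distribution. Let $b$ be the mean of $x$ given the constraint, and put $Y=w\cdot x$. Then $Y>\theta$ except with probability $k^{-10}$, and $|Y|\le\|w\|_1=O(k)$ always. We use three rounding schemes. In each, we first choose means and then round the variables independently.
\begin{enumerate}
\item Give variable $v$ mean $\alpha b_{0v}$, where $\alpha$ is small and may have either sign. The expected value is $r_P+\alpha\,\E\sum_i\hat P(i)x_i+O_k(\alpha^2)$.
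\item Draw Gaussians $g_v$ with covariances $b_{uv}$, and give $v$ mean $\sqrt\alpha\,g_v$ truncated to $[-1,1]$. The odd terms vanish, so the expected value is $r_P+\alpha\,\E\sum_{i<j}\hat P(i,j)x_ix_j+O_k(\alpha^2)$.
\item Draw one uniform sign $s$, and give $v$ mean $s\,b_{0v}/2$.
\end{enumerate}
If $|\E[Y+\sum_ie_ix_i]|\ge1/k$ then, by Lemma \ref{fourier}, the first scheme gains a positive amount depending only on $P$.

This always happens when $\theta>\theta_+$. Indeed, take $\lambda$ from Lemma \ref{typical}. Every solution $x$ satisfies
\[
Y+\sum_ie_ix_i=\Big(1+\frac\lambda{3Q}\Big)Y+\frac1{3Q}\sum_i(w_i^3-\lambda w_i)x_i+o(1)\ge\theta-\theta_+-o(1).
\]

So we may assume that
\begin{equation}\label{linear}
\Big|\E Y+\E\sum_ie_ib_i\Big|<1/k.
\end{equation}
Since $\sum_i|e_i|=O(1)$, this gives $\E Y=O(1)$. Since $Y$ is almost always above $\theta$, it follows that $\E|Y|=O(1)$, and hence $\E|w\cdot b|=O(1)$.

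We now analyze the third scheme. For a given constraint, put $D=\sum_iw_i^2b_i^2/Q$ and $\sigma^2=Q(1-D/4)$. By Lemma \ref{inversion}, the constraint is satisfied with probability
\[
\frac12-\frac1\pi\int_0^{\tau_1}\sin(\theta\tau)\,\mathrm{Re}\,\phi(\tau)\,\frac{d\tau}\tau+O(k^{-5}),
\]
where
\[
\phi(\tau)=\exp\Big(\frac{\ii\tau\,w\cdot b}2-\frac{\sigma^2\tau^2}2+\tO(k^{-1/2})\Big).
\]
This probability is always $\frac12+O(k^{-1/2})$. When $|w\cdot b|\le k^{1/4}$, it equals $\frac12-(\theta+o(1))/(\sqrt{2\pi}\,\sigma)$. By Markov's inequality, this condition holds for all but an $O(k^{-1/4})$ fraction of the constraints. So the expected value of the third scheme is
\[
r_P-\frac{\theta}{\sqrt{2\pi Q}}\Big(\E\big[(1-D/4)^{-1/2}\big]-1+o(1)\Big).
\]
Let $\eta>0$ be a small constant. If $\E D\ge\eta$, then this differs from $r_P$ by $\Omega(k^{-1/2})$. The difference is a gain if $\theta<0$ and a loss if $\theta>0$, and in both cases we are done.

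Suppose instead that $\E D<\eta$. By Cauchy--Schwarz, $\E\sum_iw_i^3|b_i|/Q=O(\sqrt\eta)$. So \eqref{linear} gives $|\E Y|=O(\sqrt\eta)+o(1)$. If $\theta>0$ and $\eta$ is small enough, this contradicts $\E Y\ge\theta-o(1)$. This proves part 2.

Finally, let $\theta_-<\theta<0$. Every solution satisfies $(Y-\theta)(\|w\|_1-Y)\ge0$. Since $|\theta|m_1<m_2$, for small enough $\eta$ we get
\[
\E Y^2\le\|w\|_1\big(|\theta|+O(\sqrt\eta)+o(1)\big)\le(1-c)Q.
\]
By Lemma \ref{fourier},
\[
\sum_{i<j}\hat P(i,j)x_ix_j=\frac{A_2}2(Y^2-Q)+A_4\Big(Y\sum_iw_i^3x_i-\sum_iw_i^4\Big)+\tO(k^{-3/2}).
\]
The first term has expectation $\Omega(k^{-1/2})$, because $A_2<0$. The second has expectation $O(k^{-3/2})$, because $\E|Y|=O(1)$. So the second scheme gains a positive amount depending only on $P$.
\end{proof}

It remains to rule out a vanishing measure when $\theta>0$. Such a measure \cite{KTW13} is a distribution on the first and second moments of distributions of solutions. Its defining property implies that
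\[
\E\sum_{|S|=t}\hat P(S)\prod_{i\in S}b_i=0\qquad\text{for every }t\ge1.
\]
The first and third schemes would then have expected value exactly $r_P$. However, the proof of part 2 uses only these two schemes, and it applies word for word to any distribution on moments of solutions. This contradiction completes the proof of Theorem \ref{weak}.

\section{Further Work}
We end with some questions that our results leave open.
\begin{enumerate}
\item What happens at $\theta=0$? The predicate is then odd, so its resistance would have to be two-sided. The approximate cancellation of Section \ref{positive} would have to be made exact.
\item Are the predicates with $\theta<\theta_-$ strongly approximation resistant?
\item Do the predicates in either resistant range have sum of squares lower bounds of linear degree? The local distributions of Section \ref{positive} are pairwise independent, so that range seems the easier one.
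\item Is there a similar classification when a few weights are much larger than the others?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ABM10} P. Austrin, S. Benabbas, and A. Magen. On quadratic threshold CSPs. LATIN 2010.
\bibitem{AH11} P. Austrin and J. H{\aa}stad. Randomly supported independence and resistance. SIAM Journal on Computing 40(1), 2011.
\bibitem{AH13} P. Austrin and J. H{\aa}stad. On the usefulness of predicates. ACM Transactions on Computation Theory 5(1), 2013.
\bibitem{AM09} P. Austrin and E. Mossel. Approximation resistant predicates from pairwise independence. Computational Complexity 18(2), 2009.
\bibitem{CHIS12} M. Cheraghchi, J. H{\aa}stad, M. Isaksson, and O. Svensson. Approximating linear threshold predicates. ACM Transactions on Computation Theory 4(1), 2012.
\bibitem{Fel71} W. Feller. An Introduction to Probability Theory and Its Applications, Volume II. Second edition, Wiley, 1971.
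\bibitem{Hast05} G. Hast. Beating a Random Assignment. PhD thesis, KTH, 2005.
\bibitem{Has01} J. H{\aa}stad. Some optimal inapproximability results. Journal of the ACM 48(4), 2001.
\bibitem{HP20} N. Huang and A. Potechin. On the approximability of presidential type predicates. APPROX 2020.
\bibitem{Khot02} S. Khot. On the power of unique 2-prover 1-round games. STOC 2002.
\bibitem{KTW13} S. Khot, M. Tulsiani, and P. Worah. A characterization of approximation resistance. arXiv:1305.5500, 2013.
\bibitem{KTW14} S. Khot, M. Tulsiani, and P. Worah. A characterization of strong approximation resistance. STOC 2014.
\bibitem{Lue98} G. Lueker. Exponentially small bounds on the expected optimum of the partition and subset sum problems. Random Structures and Algorithms 12(1), 1998.
\bibitem{OAI26} OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026.
\bibitem{Pot18} A. Potechin. On the approximation resistance of balanced linear threshold functions. arXiv:1807.04421, 2018.
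\bibitem{Rag08} P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? STOC 2008.
\end{thebibliography}
\end{document}
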